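\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\vspace{\baselineskip}\noindent{\bf Proof.}$\;\;$}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\ord}{\operatorname{ord}}

\title[Rohde's Calabi-Yau threefolds]{The Picard-Fuchs equation of Rohde's Calabi-Yau threefolds from their holomorphic three form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garbagnati and van Geemen identified the middle cohomology of a one parameter family of Calabi-Yau threefolds, due to Rohde, with the first cohomology of a family of genus two curves. This determines the Picard-Fuchs equation of the family. We give a short proof of their result, which uses only the function field of the threefold and the fact that its holomorphic three form has no zeroes.
\end{abstract}

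\maketitle

This note concerns a family of Calabi-Yau threefolds $X_f$ without maximal unipotent monodromy, which Rohde \cite{R} obtained from K3 surfaces with an automorphism of order three. The main result of Garbagnati and van Geemen in \cite{GG} is an isomorphism between $H^3(X_f,\QQ)$ and $H^1(C_f,\QQ)$, for a curve $C_f$ of genus two, which shows that the periods of $X_f$ are hypergeometric functions. We reprove it in Proposition \ref{main} and we derive the differential equation in section \ref{pf}.

The proof in \cite{GG}, reviewed in \cite{GG2}, goes through the K3 surface. It determines the singular fibers of an elliptic fibration and the action of the automorphism on their components. A count of divisor classes and of moduli then gives the eigenspaces in $H^2$. Finally it invokes Rohde's computation of the cohomology of a resolution.

We need none of these steps. As observed in \cite{GG}, the threefold is birational to a quotient of a product of three curves. We show that the divisors of $X_f$ which lie outside the free part of this quotient are rational surfaces (Lemma \ref{rat}), because the three form does not vanish on them. One substitution treats all of them at once. Rational surfaces do not contribute to $H^3$, so the result follows from the K\"unneth formula. Besides textbook facts we use only Deligne's description of the kernel of restriction to an open subset, recalled in section \ref{coh}.

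\section{The threefolds and their boundary divisors}

\subsection{Rohde's threefolds}\label{def}
Let $\xi=e^{2\pi i/3}$. Let $g,h$ be binary quadratic forms, written in an affine coordinate $t$, such that $gh$ has four distinct zeroes in $\PP^1$, and put $f=gh^2$. Consider the K3 surface, the elliptic curve and the smooth projective curve, each with an automorphism of order three, defined by
$$
\begin{array}{lll}
S_f:& y_0^2=x_0^3+f(t)^2,\qquad&\alpha_f(x_0,y_0,t)=(\overline{\xi}x_0,y_0,t),\\[2pt]
E:& y^2=x^3+1,&\alpha_E(x,y)=(\xi x,y),\\[2pt]
C=C_f:& v^3=f(t),&\beta(t,v)=(t,\xi v).
\end{array}
$$
Throughout, $X=X_f$ is any smooth projective threefold which is birational to $(S_f\times E)/(\alpha_f,\alpha_E)$ and has a nowhere vanishing holomorphic three form $\omega_X$.

Rohde's threefold is such an $X$, and its existence requires no knowledge of the fixed locus. In fact, $(\alpha_f,\alpha_E)$ preserves the three form on $S_f\times E$, so its eigenvalues at a fixed point are $(\xi,\xi,\xi)$ or $(1,\overline{\xi},\xi)$. Thus the singularities of the quotient are cones over the cubic Veronese surface and curves of $A_2$ points. One blow-up resolves each of these crepantly.

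\subsection{A product of three curves}\label{prod}
The curves $C$ and $E$ are cyclic triple covers of $\PP^1$, with four and three branch points respectively. So $C$ has genus two. Its holomorphic one forms are spanned by
$$
\omega_1=\rmd t/v,\qquad \omega_1'=h\,\rmd t/v^2,
$$
on which $\beta$ acts as $\overline{\xi}$ and $\xi$ respectively. The form $\omega_1$ has simple zeroes at the two points over $g=0$ and no other zeroes.

Let $Y=C\times E\times E$ and let $\omega_2,\omega_3$ be the form $\rmd x/y$ on the second and third factor. The group $\mu_3^3=\langle\beta\rangle\times\langle\alpha_E\rangle\times\langle\alpha_E\rangle$ acts on $Y$ with quotient $(\PP^1)^3$. It acts on $\Omega=\omega_1\wedge\omega_2\wedge\omega_3$ by a character $\chi$, whose kernel is
$$
G=\langle(\beta,\alpha_E,1),\,(1,\alpha_E^{-1},\alpha_E)\rangle.
$$
As in \cite{GG}, the substitution $(x_0,y_0)=(v^2x,v^3y)$ identifies $S_f$ birationally with $(C\times E)/(\beta,\alpha_E)$, and $(1,\alpha_E^{-1})$ induces $\alpha_f$. Hence we have a rational map
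$$
\pi:\,Y\dashrightarrow X,\qquad \CC(X)=\CC(Y)^G.
$$
The $G$-invariant holomorphic three forms on $Y$ are the multiples of $\Omega$, so we may assume that $\pi^*\omega_X=\Omega$.

Let $p_1,p_2,p_3$ be the components of the rational map $X\dashrightarrow(\PP^1)^3$. We call a prime divisor $D\subset X$ a \emph{boundary divisor} if some $p_i$ maps $D$ to a branch point of the $i$-th curve.

We will use the following standard fact (cf.\ the proof of Proposition 3.1 in \cite{B}).
\begin{itemize}
\item[$(*)$] A birational morphism of smooth threefolds which pulls back some regular three form to a nowhere vanishing form is an open embedding.
\end{itemize}
Indeed, its Jacobian has no zeroes, so its fibers are finite and Zariski's main theorem applies.

\subsection{Lemma}\label{rat}
Every boundary divisor $D\subset X$ is a rational surface.

\ts
Choose a coordinate $z_i$ on the $i$-th copy of $\PP^1$ such that $z_i$ is either zero or non-constant on $D$. Put $n_i=\ord_D z_i\geq0$ and write $\omega_i=u_i\,\rmd z_i/z_i$. The function $u_i$ transforms like $\omega_i$ under the covering group, so
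$$
u_i^3=z_i^{m_i}r_i(z_i),\qquad r_i\in\CC(z_i),\quad r_i(0)\neq0,\infty.
$$
At a point over $z_i=0$ the order of $u_i$ is $1+\ord\omega_i$. Therefore $m_i\in\{1,2\}$ if $z_i=0$ is a branch point, and $m_i=3$ otherwise. The product $u=u_1u_2u_3$ has stabiliser $G$ in $\mu_3^3$. Thus $\CC(X)=\CC(z_1,z_2,z_3,u)$ and
\begin{equation}\label{cover}
u^3=\prod_{i=1}^3 z_i^{m_i}r_i(z_i),\qquad
\omega_X=u\,\frac{\rmd z_1}{z_1}\wedge\frac{\rmd z_2}{z_2}\wedge\frac{\rmd z_3}{z_3}.
\end{equation}
Each $r_i(z_i)$ has order zero along $D$, so $3\ord_Du=\sum m_in_i>0$. A wedge product of logarithmic differentials has at most a simple pole along $D$, and $\omega_X$ does not vanish there. Hence
\begin{equation}\label{age}
\ord_Du=1,\qquad m_1n_1+m_2n_2+m_3n_3=3.
\end{equation}
As $D$ is a boundary divisor, some non-zero term in this sum has $m_i\leq2$. Thus no non-zero term has $m_i=3$. Since the sum is odd, there is an index $j$ with $m_j=1$ and $n_j>0$.

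Now substitute $z_i=u^{n_i}s_i$. By (\ref{age}) the factor $u^3$ cancels, and (\ref{cover}) becomes
\begin{equation}\label{chart}
\Phi(u,s):=\prod_{i=1}^3 s_i^{m_i}r_i(u^{n_i}s_i)=1,\qquad
\omega_X=u\bigwedge_{i=1}^3\Bigl(n_i\frac{\rmd u}{u}+\frac{\rmd s_i}{s_i}\Bigr).
\end{equation}
Let $M$ be the hypersurface $\Phi=1$ in the open subset of $\CC^4$ where all $s_i$ and $r_i(u^{n_i}s_i)$ are finite and non-zero. Let $M_0=M\cap\{u=0\}$. The function $\Phi(0,s)$ is $s_j$ times a function of the other two variables. So $M_0$ is a graph over an open subset of $\CC^2$, hence a rational surface, and $\partial\Phi/\partial s_j\neq0$ on $M_0$. The complement $M\setminus M_0$ is a smooth open subset of the hypersurface in (\ref{cover}). Thus $M$ is a smooth threefold, birational to $X$. The three form in (\ref{chart}) is regular on $M$, since $\rmd u/u$ occurs at most once in each term.

The functions $s_i$ and $r_i(z_i)$ have order zero along $D$. Therefore the birational map $(u,s):X\dashrightarrow M$ is regular near the general point of $D$, and it sends $D$ to $M_0$. By $(*)$ it is an open embedding there, so $D$ is birational to $M_0$.
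\qed

\subsection{Remark}
The relation (\ref{age}) is the analogue of the `age one' condition for the crepant divisors of a quotient singularity, and the substitution imitates the monomial description of these divisors by Ito and Reid \cite{IR}. Calabi-Yau triple covers of $(\PP^1)^n$ are studied systematically by Yu and Zheng in \cite{YZ}.

\section{The variation of Hodge structures}

\subsection{The invariant cohomology}\label{coh}
The characters of $\mu_3^3$ which are trivial on $G$ are $1,\chi,\overline{\chi}$. The first does not occur in $H^3(Y,\CC)$, because $H^3((\PP^1)^3,\CC)=0$. The other two are non-trivial on each factor, so they occur only in the K\"unneth summand $H^1\otimes H^1\otimes H^1$.

Fix a non-zero class $\epsilon\in H^1(E,\QQ)$ and write $\epsilon=\eta+\overline{\eta}$ with $\eta\in H^{1,0}(E)$. With subscripts denoting the eigenspaces of $\beta$, we get
\begin{equation}\label{kun}
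H^3(Y,\CC)^G=\bigl(H^1(C)_{\overline{\xi}}\otimes\eta\otimes\eta\bigr)\oplus
\bigl(H^1(C)_{\xi}\otimes\overline{\eta}\otimes\overline{\eta}\bigr).
\end{equation}
Let $\psi(a)$ be the average of $a\otimes\epsilon\otimes\epsilon$ over $G$. It equals $a\otimes\eta\otimes\eta$ for $a\in H^1(C)_{\overline{\xi}}$ and $a\otimes\overline{\eta}\otimes\overline{\eta}$ for $a\in H^1(C)_{\xi}$. So we have an isomorphism
$$
\psi:\,H^1(C,\QQ)\stackrel{\cong}{\longrightarrow}H^3(Y,\QQ)^G.
$$
This is the tensor construction of \cite{GG}, an instance of the half twists of \cite{vG}.

The closure of the graph of $\pi$ is a $G$-invariant cycle in $Y\times X$. It defines morphisms of Hodge structures
$$
\pi^*:H^3(X,\QQ)\longrightarrow H^3(Y,\QQ)^G,\qquad
\pi_*:H^3(Y,\QQ)\longrightarrow H^3(X,\QQ).
$$
To study them we use \cite{D}, Corollaire 8.2.8: if $Z$ is a closed algebraic subset of a smooth projective variety $X$, then the kernel of $H^k(X,\QQ)\rightarrow H^k(X\setminus Z,\QQ)$ is the sum of the Gysin images of the groups $H^{k-2c}(\widetilde{W},\QQ)$. Here $W$ runs over the components of $Z$, $c$ is the codimension of $W$ and $\widetilde{W}$ is a desingularisation. For $k=3$ only the groups $H^1$ of the divisors in $Z$ contribute.

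\subsection{Proposition}\label{main}
The map $\pi^*:H^3(X_f,\QQ)\rightarrow H^3(Y,\QQ)^G$ is an isomorphism. The resulting isomorphism
$$
\phi:=(\pi^*)^{-1}\circ\psi:\,H^1(C_f,\QQ)\stackrel{\cong}{\longrightarrow}H^3(X_f,\QQ)
$$
satisfies
$$
\phi(H^{1,0}(C_f)_{\overline{\xi}})=H^{3,0}(X_f),\qquad
\phi(H^{0,1}(C_f)_{\overline{\xi}})=H^{2,1}(X_f).
$$
In particular, $h^{2,1}(X_f)=1$.

\ts
Let $Y^\circ\subset Y$ be the product of the three curves with their ramification points removed. Then $U=Y^\circ/G$ is smooth and $\Omega$ descends to a nowhere vanishing form on $U$. Let $V\subset U$ be the domain of definition of the birational map $U\dashrightarrow X$, and let $V'\subset Y^\circ$ be its preimage. As $X$ is projective, $\dim(U\setminus V)\leq1$. By $(*)$ we may view $V$ as an open subset of $X$.

Since $V'\rightarrow V$ is a finite \'etale cover, $\pi^*$ and $\pi_*$ restrict to its pull-back and its trace. In particular, the following diagram commutes:
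$$
\begin{array}{ccc}
H^3(X,\QQ)&\stackrel{\pi^*}{\longrightarrow}&H^3(Y,\QQ)^G\\[2pt]
\downarrow&&\downarrow\\
H^3(V,\QQ)&\stackrel{\cong}{\longrightarrow}&H^3(V',\QQ)^G.
\end{array}
$$

The left vertical map is injective. To see this, let $D\subset X$ be a prime divisor which is not a boundary divisor. The map $X\dashrightarrow Y/G$ sends the general point of $D$ into $U$. By $(*)$ it is an open embedding there, so $D$ meets $V$. Thus all divisors in $X\setminus V$ are boundary divisors. By Lemma \ref{rat} their desingularisations have $H^1=0$, and Deligne's result applies.

The right vertical map is injective too. The $H^1$ of a compact curve injects into that of the punctured curve, so $H^3(Y,\QQ)^G$ injects into $H^3(Y^\circ,\QQ)$ by (\ref{kun}). The latter group injects into $H^3(V',\QQ)$, because $Y^\circ\setminus V'$ has real codimension at least four.

The diagram now shows that $\pi^*$ is injective. For $b\in H^3(Y,\QQ)^G$, the invariant classes $\pi^*\pi_*b$ and $9b$ agree on $V'$, so they are equal. Hence $\pi^*$ is surjective. The Hodge types can be read off from (\ref{kun}), since $\eta\otimes\eta$ has type $(2,0)$.
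\qed

\subsection{Families}\label{fam}
After a change of coordinates we have $g=t(t-1)$ and $h=t-\lambda$, the second zero of $h$ being $\infty$. We write $C_\lambda,Y_\lambda,X_\lambda$ for the corresponding varieties. The construction in section \ref{def}, carried out over $\CC(\lambda)$, gives a smooth projective family $\mathcal X$ over a dense open subset $B\subset\CC\setminus\{0,1\}$. It is birational over $B$ to the quotient by $G$ of the family $\mathcal Y$ of the $Y_\lambda$.

For any such family, the closure of the graph of $\mathcal Y\dashrightarrow\mathcal X$ has a cohomology class on $\mathcal Y\times_B\mathcal X$. This class defines a morphism of variations of Hodge structures which equals $\pi^*$ for general $\lambda$. Being flat, it is an isomorphism onto the $G$-invariants for every $\lambda\in B$. The map $\psi$ is flat because $\epsilon$ is constant. Thus $\phi$ is an isomorphism of local systems.

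\subsection{The Picard-Fuchs equation}\label{pf}
What remains is the classical computation with Euler's integrals, also recalled in \cite{GG}. On $C_\lambda:v^3=t(t-1)(t-\lambda)^2$, the forms $\omega_1$ and $\omega_1'$ can be written as $F\,\rmd t$ with
$$
F=t^{-a}(t-1)^{-b}(t-\lambda)^{-c},\qquad
(a,b,c)=(\tfrac13,\tfrac13,\tfrac23)\ \mbox{ and }\ (\tfrac23,\tfrac23,\tfrac13)
$$
respectively. For any $a,b,c$ one has
$$
\Bigl(\lambda(1-\lambda)\partial_\lambda^2+\bigl(a+c-(a+b+2c)\lambda\bigr)\partial_\lambda-c(a+b+c-1)\Bigr)F
=c\,\partial_t\Bigl(\frac{t(t-1)F}{t-\lambda}\Bigr),
$$
because both sides are equal to
$$
cF\Bigl(\frac{(c+1)\lambda(1-\lambda)}{(t-\lambda)^2}
+\frac{a+c-(a+b+2c)\lambda}{t-\lambda}+1-a-b-c\Bigr).
$$
In our two cases $t(t-1)F/(t-\lambda)$ is a rational function on $C_\lambda$, so its differential has zero periods. Both triples give the same operator:
$$
L=\lambda(1-\lambda)\frac{\rmd^2}{\rmd\lambda^2}+(1-2\lambda)\frac{\rmd}{\rmd\lambda}-\frac29 .
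$$
It is the hypergeometric operator of ${}_2F_1(\frac13,\frac23;1;\lambda)$. As $\phi$ is flat, $L$ annihilates $\phi(\omega_1)$, which is a constant multiple of $\omega_{X_\lambda}$. It also annihilates $\phi(\omega_1')$, which spans $H^{1,2}(X_\lambda)$.

The exponents of $L$ are $0,0$ at $\lambda=0$ and at $\lambda=1$, and $\frac13,\frac23$ at $\infty$. A monodromy invariant line of solutions would have trivial monodromy at $0$ and $1$, hence at $\infty$, which is impossible. So the periods of each of the two classes span the whole solution space, and $L$ is the Picard-Fuchs operator of each of them.

These two equations of order two describe the two flat summands in
$$
H^3(X_\lambda,\CC)=\phi\bigl(H^1(C_\lambda)_{\overline{\xi}}\bigr)\oplus\phi\bigl(H^1(C_\lambda)_{\xi}\bigr).
$$
Both summands have rank two, so every unipotent monodromy transformation $T$ satisfies $(T-1)^2=0$. Maximal unipotent monodromy would require $(T-1)^3\neq0$. We thus recover Rohde's observation that it does not occur in this family.

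\begin{thebibliography}{GG2}

\bibitem[B]{B} V.V.\ Batyrev, {\it Birational Calabi-Yau $n$-folds have equal Betti numbers}, in: New trends in algebraic geometry (Warwick, 1996), Cambridge Univ.\ Press (1999) 1--11; arXiv:alg-geom/9710020.

\bibitem[D]{D} P.\ Deligne, {\it Th\'eorie de Hodge III}, Publ.\ Math.\ IH\'ES {\bf 44} (1974) 5--77.

\bibitem[GG]{GG} A.\ Garbagnati, B.\ van Geemen, {\it The Picard-Fuchs equation of a family of Calabi-Yau threefolds without maximal unipotent monodromy}, arXiv:0903.4404.

\bibitem[GG2]{GG2} A.\ Garbagnati, B.\ van Geemen, {\it Examples of Calabi-Yau threefolds parametrised by Shimura varieties}, arXiv:1005.0478.

\bibitem[vG]{vG} B.\ van Geemen, {\it Half twists of Hodge structures of CM-type}, J.\ Math.\ Soc.\ Japan {\bf 53} (2001) 813--833.

\bibitem[IR]{IR} Y.\ Ito, M.\ Reid, {\it The McKay correspondence for finite subgroups of $SL(3,\CC)$}, in: Higher-dimensional complex varieties (Trento, 1994), de Gruyter (1996) 221--240.

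\bibitem[R]{R} J.C.\ Rohde, {\it Maximal automorphisms of Calabi-Yau manifolds versus maximally unipotent monodromy}, Manuscripta Math.\ {\bf 131} (2010) 459--474; arXiv:0902.4592.

\bibitem[YZ]{YZ} C.\ Yu, Z.\ Zheng, {\it Calabi-Yau varieties via cyclic covers, and complex hyperbolic structures for their moduli spaces}, arXiv:2401.04006.

\end{thebibliography}

\end{document}
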